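\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Sh}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Prescribed links]{Polynomial isolated singularities with prescribed links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S^{m-1},K)$ be a Neuwirth--Stallings pair of codimension $k\geq 2$, with $K$ non-empty and $m\notin\{2k,2k+1\}$. If the fiber has odd Euler characteristic, then $K$ is the link of an isolated critical point of a polynomial map $\R^m\to\R^k$. The parity condition is automatic when $m\leq 2k-1$ and when $k$ exceeds the Radon--Hurwitz number $\rho(m)$, for instance when $m$ is odd. For $m\geq 2k+2$ and $k>\rho(m)$ it follows that the minimal number of cone-like critical points of maps $M^m\to N^k$ is attained by a real-analytic map.\\

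\noindent Keywords: isolated singularity, open book decomposition, Neuwirth--Stallings pair, patchworking.

\noindent MSC Class: 57R45, 14P25, 32S55, 58K05.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $f:(\R^m,0)\to(\R^k,0)$, $m>k\geq 2$, be a polynomial map with an isolated critical point. Milnor (\cite{Milnor}, \S 11) showed that the complement of its link $K=f^{-1}(0)\cap S^{m-1}_\epsilon$ fibers over $S^{k-1}$, the closure $F$ of each fiber being a compact manifold bounded by $K$, and he asked for non-trivial examples. A pair $(S^{m-1},K)$ with such an open book decomposition is a {\em Neuwirth--Stallings pair}. We call it {\em algebraic} if $K$ is isotopic to the link of a polynomial as above. The realization problem is to decide which pairs are algebraic. All links in this paper are non-empty.

Looijenga (\cite{Loo}) realized every pair by a map whose components are polynomials in $X$ and $|X|$. He could dispense with $|X|$ when the open book is symmetric under the antipodal map, in particular for the connected sum of a pair with a suitably oriented copy of itself. Such doubles were used in \cite{CL,AHSS} to find all dimensions in which non-trivial examples exist. Akbulut and King (\cite{AK}) realized knots without any symmetry, but by weakly isolated singularities, for which $f$ may have critical points off its zero set.

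For $(m,k)=(4,2)$ Benedetti and Shiota (\cite{BS}) conjectured that every pair is algebraic; see \cite{Per,Bode} for families of examples. In arbitrary dimensions, Funar (\cite{Funar}, Problem 3.1) asked a global question. Let $\varphi(M,N)$, $\varphi_c(M,N)$ and $\varphi_{\mathcal C^\omega}(M,N)$ be the minimal numbers of critical points of maps $M\to N$ which are respectively smooth, smooth with cone-like singularities, and real-analytic. Are these numbers equal?

Our aim is to solve the realization problem, without symmetry assumptions, for most pairs of dimensions. The proof runs as follows. A polynomial singularity cannot avoid repeating each piece of its open book somewhere else in the link; this is the origin of the doubling above. We arrange for the repeated pieces to be small and to lie in trivial connected summands, in the spirit of \cite{AK}. The polynomials are produced by a patchworking construction, inspired by that of Viro (\cite{Viro}). To fit the trivial summands together one has to annihilate a class in a homotopy group of a Stiefel manifold. We do so on manifolds glued from polytopes as in \cite{DJ}, and only the parity of $\chi(F)$ survives as an obstruction.

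\begin{definition}
A smooth map $g:Z\to\R^k$ is an {\em open book map} if $\lambda\cdot g$ and $\lambda\cdot dg$ never vanish at the same point, for any unit vector $\lambda$. Equivalently, $0$ is a regular value of $g$ and $g/|g|$ is a submersion. Homotopies of such maps are always taken among open book maps.

A polynomial $f:(\R^m,0)\to(\R^k,0)$ {\em realizes} an open book map $g$ on $S^{m-1}$ if its restrictions to all small spheres about $0$ are open book maps homotopic to $g$, and if on some punctured neighborhood of $0$
\begin{equation}\label{expanding}
\lambda\cdot\bigl(df+c\,f\,d\log|X|\bigr)\neq 0\qquad\text{for all }\lambda\neq0\text{ and all }c\geq 0 .
\end{equation}
For $c=0$ this says that $f$ has no critical point there.
\end{definition}

Let $\rho(m)$ be the Radon--Hurwitz number: $\rho(m)=8a+2^b$ if $m$ is an odd multiple of $2^{4a+b}$ with $0\leq b\leq 3$. Thus $\rho(m)=1$ for odd $m$.

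\begin{theorem}\label{main}
Let $m>k\geq 2$ and $m\notin\{2k,2k+1\}$. Every Neuwirth--Stallings pair $(S^{m-1},K^{m-k-1})$ whose fiber has odd Euler characteristic is algebraic. If moreover $m\leq 2k-1$ or $k>\rho(m)$, then all Neuwirth--Stallings pairs are algebraic.
\end{theorem}

We deduce this from a statement which also prescribes the fibration. Let $\V$ be the space of linear surjections $\R^m\to\R^k$, which retracts onto the Stiefel manifold $V_{m,k}$. The {\em index} $\iota(g)\in\pi_{m-1}(\V)$ of an open book map on $S^{m-1}$ is the class of the differential of $|X|\,g(X/|X|)$. For $k=2$ it is essentially the enhanced Milnor number of \cite{NR}.

\begin{theorem}\label{precise}
Let $k\geq2$ and $m-k\geq 4$, and let $g:S^{m-1}\to\R^k$ be an open book map with non-empty link and fiber $F$. If $\iota(g)=0$, or if $m\geq 2k+2$ and $\chi(F)$ is odd, then $g$ is realized by a polynomial.
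\end{theorem}

In the small codimension range studied in \cite{Funar} we get a complete list of links.

\begin{corollary}\label{small}
If $k<m\leq 2k-1$, the links of isolated critical points of polynomial maps $\R^m\to\R^k$ are exactly the boundaries of compact contractible smooth $(m-k)$-manifolds.
\end{corollary}

In high codimension we obtain one of the two equalities in Funar's problem.

\begin{corollary}\label{global}
If $m\geq 2k+2$ and $k>\rho(m)$, then $\varphi_c(M,N)=\varphi_{\mathcal C^\omega}(M,N)$ for all closed manifolds $M^m$ and $N^k$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

\subsection{Open book maps and their index}\label{openbooks}
Set $n=m-1$, $d=m-2$ and $j=m-k$. Until section \ref{end} we assume $j\geq4$. Points of $\R^m$ are written $X=(x',w,t)\in\R^d\times\R\times\R$, and we put $x=(x',t)$, $\omega=x/|x|$ and $\tau=|X|^2$. The hemisphere $t>0$ of $S^n$ is identified with $\R^n$ by the chart $(y,z)=(x'/t,w/t)$. We denote by $g^0$ the projection of $\R^m$, $\R^n$ or $\R^d$ onto the first $k$ coordinates.

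Being an open book map is a $C^1$-open condition, invariant under multiplication by positive functions. Every open book decomposition of $S^n$ comes from such a map. Homotopic maps define isotopic decompositions, since along a homotopy $g_s$ one can solve $\dot g_s=a_sg_s+dg_s(\xi_s)$ for a function $a_s$ and a vector field $\xi_s$.

The {\em support} of an open book map on $\R^d\times(\text{open interval})$ is the closure of the set where it differs from $g^0$. The map is {\em trivial} if a compactly supported homotopy joins it to $g^0$. A compactly supported $g$ on $\R^n$ defines an open book map on $S^n$, equal to $t\,g$ on the hemisphere $t>0$ and to $g^0$ elsewhere, which we also call $g$. Up to homotopy every open book map on $S^n$ with non-empty link has this form. Indeed, it is a submersion near a point of the link, and the disk theorem applies.

\begin{lemma}\label{parity}
If $m\geq 2k$, the mod $2$ Hurewicz image of $\iota(g)$ vanishes exactly when $\chi(F)$ is odd. If $k>\rho(m)$, then $\chi(F)$ is odd.
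\end{lemma}
\begin{proof}
Let $\V\to S^n$ send a matrix to its normalized first row. The set $\{g_1\leq 0\}$ is homotopy equivalent to $F$, so by the Poincar\'e--Hopf theorem the image of $\iota(g)$ in $\pi_n(S^n)$ is $1-\chi(F)$. For $m\geq 2k$ the group $H^n(\V;\Z/2)$ is generated by the class coming from $S^n$. This gives the first claim.

Suppose that $1-\chi(F)$ is odd. The pull-back of $TS^n$ to $\V$ has a nowhere zero section, so $\chi(S^n)=0$ and $m$ is even. The reflections of $\R^m$ then give a class in $\pi_n(\V)$ of degree $\pm2$. Hence there is a class of degree $1$, and $S^n$ carries $k-1$ independent vector fields. By Adams' theorem (\cite{Ad1}), $k\leq\rho(m)$.
\end{proof}

\subsection{Patchworking}\label{patchworking}
Let $(U_i)_{1\leq i\leq N}$ be an open cover of $\R^d$ and put $I(y)=\{i: y\in\overline{U_i}\}$. Let $H\subset\{\pm1\}^N$ be a subgroup which is {\em free}, in the sense that no element other than $1$ has all its negative entries in one set $I(y)$. For $J\subset\{1,\dots,N\}$ write $\sigma_J=\prod_{i\in J}\sigma_i$. Let $H^\perp$ be the $\Z/2$-vector space of those $J$ for which $\sigma_J=1$ on $H$. Finally fix an integer $\Xi$ and indices $i(1),\dots,i(\Xi-1)$ with $\{i(\mu)\}\in H^\perp$.

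A {\em state} is a pair $(\sigma,\kappa)$, where $\sigma\in\{\pm1\}^N/H$ and $\kappa\in\{\pm1\}^\Xi$ satisfy $\kappa_\mu\kappa_{\mu+1}=\sigma_{i(\mu)}$. The following signs are {\em visible} at a point $(y,\xi)\in\R^d\times(0,\Xi)$:
\begin{enumerate}
\item $\sigma_J$, for every $J\in H^\perp$ disjoint from $I(y)$;
\item $\kappa_\mu$, if $\mu-1<\xi<\mu$, or if $\xi=\mu$ and $i(\mu)\notin I(y)$.
\end{enumerate}
A family of maps $g_{\sigma,\kappa}$ on $\R^d\times(0,\Xi)$ is {\em admissible} if near each point it depends on the state only through the signs visible at that point.

\begin{proposition}\label{patch}
Suppose that all members of an admissible family of compactly supported open book maps are trivial, except possibly for one of them, $g$. Then $g$ is realized by a polynomial.
\end{proposition}

The proof takes the rest of this section. We write $a\lesssim b$ if $a\leq Cb$ for small $\tau$, with $C$ independent of the point, and $a\asymp b$ if $a\lesssim b\lesssim a$.

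We may assume that the $U_i$ cover $\R P^d=\{[x]\}$. For this, intersect them with a large ball and add a neighborhood of infinity which avoids the supports. Let $H$ act trivially on the new sign, and use $g^0$ when that sign is negative.

Choose homogeneous polynomials $c_i(x)$ of degrees $2e_i$ such that $\{c_i\geq0\}\subset U_i$ and the sets $\{c_i>0\}$ cover $\R P^d$. Fix an odd integer $b\geq 2^N$, put $\beta=1/(4b)$ and $\gamma=2^{-N}\beta$, and fix an odd integer $A\geq 2^N/\gamma$. With $\bar a_i=c_i(\omega)^A$, define positive functions $r_i,s_i$ of $(\omega,\tau)$ by
\[ r_0=\tau,\qquad r_i-s_i=\bar a_i,\qquad r_is_i=r_{i-1}. \]
Thus $r_i=r_N\prod_{l>i}s_l$. Let $T=2\tau\partial_\tau$, and let $\partial_\omega$ stand for any unit tangent vector of $S^d$.

\begin{lemma}\label{estimates}
We have $\tau\lesssim r_i,s_i\lesssim 1$ and $r_N\asymp1$, and $s_i\asymp1$ outside $U_i$. If $r$ is any of the $r_i,s_i$ and $0\leq\epsilon\leq 2^{-N}$, then
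\[ |\partial_\omega\log r|\lesssim r^{-\gamma},\qquad |T\log r|\lesssim\tau^\epsilon\, r^{-2^N\epsilon}.\]
\end{lemma}
\begin{proof}
The functions are bounded, hence $r_i,s_i\gtrsim r_{i-1}$. Also $r_i\geq \bar a_i$, $s_i\geq-\bar a_i$ and $\max_i\bar a_i\gtrsim1$. This gives the first claims. Next,
\[ d\log r_i=\frac{d\bar a_i+s_i\,d\log r_{i-1}}{r_i+s_i},\qquad d\log s_i=\frac{-d\bar a_i+r_i\,d\log r_{i-1}}{r_i+s_i}.\]
Here $T\bar a_i=0$ and $|\partial_\omega\bar a_i|\lesssim(r_i+s_i)^{1-1/A}$. For $0\leq e\leq1$ we have $\frac{s_i}{r_i+s_i}\,r_{i-1}^{-e}\leq r_i^{-2e}$, and likewise with $r_i$ and $s_i$ exchanged. So the exponent at most doubles at each step of an induction starting from $\partial_\omega r_0=0$ and $T\log r_0=2\tau^\epsilon r_0^{-\epsilon}$.
\end{proof}

Choose a basis $J_{N+1},\dots,J_{N'}$ of $H^\perp$ containing all the $\{i(\mu)\}$. Put $a_i=(c_i(x)/\tau^{e_i})^A$. For integers $M_0,\dots,M_{N'}$ define elements of $\R[X,1/\tau]$ by
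\[ u_1=w/\tau^{M_0},\qquad u_{l+1}=P_l/\tau^{M_l},\qquad \zeta=u_{N'+1},\]
where
\[\begin{array}{lll}
P_l=u_l^4-a_lu_l^2-W_l,& W_1=\tau,\quad W_l=u_{l-1}^2, & \text{for } l\leq N,\\[2pt]
P_l=u_l^{4b}-W_l,& W_l=\prod_{i\in J_l}W_iu_i^{4b-2}, & \text{for } l>N.
\end{array}\]
For $l>N$ put $\chi_l=u_l/\prod_{i\in J_l}u_i$. Regard $P_1=\dots=P_{N'}=0$, with $\bar a_i$ in place of $a_i$, as a system in the unknowns $u_1,\dots,u_{N'}$. It has exactly one real solution $\bar u$ for each choice of signs, and for these solutions
\begin{equation}\label{exact}
\bar u_i^2=r_i\quad(i\leq N),\qquad |\bar\chi_l|=\prod_{i\in J_l}s_i^\beta .
\end{equation}

\begin{lemma}\label{tower}
If $1\ll M_0\ll\dots\ll M_{N'}$, the following hold near the origin.
\begin{enumerate}
\item The set $\Sh=\{|\zeta|\leq1/\tau\}$ consists of $2^{N'}$ disjoint sheets, distinguished by the signs of $u_1,\dots,u_{N'}$, and $(\omega,\tau,\zeta)$ are coordinates on each of them. The functions $u_l/\bar u_l-1$ and $x/|X|-\omega$ are $O(\tau^4)$, together with their first derivatives in $\omega$, $\log\tau$ and $\zeta$.
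\item At every point there is a vector $T'=x\partial_x+\nu w\partial_w$ with $|\nu|\lesssim1$, $T'\tau\geq\tau$ and $|T'u_l|\lesssim|u_l|$ for all $l\leq N'+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\|P_l\|$ be the sum of the absolute values of the two or three terms of $P_l$, and let $P_l'$ be its formal derivative in $u_l$. Fix a small $\epsilon>0$. At a given point let $l$ be the first index with $|P_l|>\epsilon\|P_l\|$, or $l=N'+1$ if there is none.

For $i<l$ we have $u_iP_i'\asymp\|P_i\|$; when $i\leq N$ use $u_iP_i'-2P_i=2u_i^4+2W_i$. Moreover $|u_i|$ is comparable to the positive root of $P_i$, so by induction $|u_i|\asymp|\bar u_i|$.

If $l\leq N'$, it follows that $W_l\gtrsim\tau^C$ with $C$ independent of the $M_i$, and so $|u_{l+1}|\gtrsim\tau^{C-M_l}$. On the other hand $u_1,\dots,u_l$ are bounded by a power of $1/\tau$ depending only on $M_0,\dots,M_{l-1}$. Hence the leading term dominates in $P_{l+1}$. Repeating the argument, we get $|P_i|\geq\|P_i\|/2$ for all $i>l$, and $|\zeta|>1/\tau$.

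Therefore $l=N'+1$ on $\Sh$. There the $u_i$ solve the equations $P_i=\tau^{M_i}u_{i+1}$, which differ from the system for $\bar u$ by $O(\tau^{M_0})$. The latter system is triangular, and the inverse of its Jacobian matrix is bounded by a power of $1/\tau$ independent of the $M_i$. Now (1) follows from the implicit function theorem.

For (2), take $\nu=1$ if $l=1$. Otherwise $|w|\lesssim\tau^{M_0}$, so $T'\log\tau$ is close to $2$, and choosing $\nu$ amounts to choosing $\eta_1$, where $\eta_i=T'\log|u_i|$. Impose $T'u_l=0$ and put $\eta_l=0$. Then $\eta_1,\dots,\eta_{l-1}$ must satisfy
\[ u_iP_i'\,\eta_i=u_i^2\,T'a_i+T'W_i+P_i\,(\eta_{i+1}+M_i\,T'\log\tau),\qquad i<l,\]
with $a_i=0$ for $i>N$. After division by $\|P_i\|$ this is a triangular system with bounded coefficients and bounded inverse, up to coefficients of size $O(\epsilon)+O(\tau)$. So it has a bounded solution. For $i\geq l$ we get inductively $|T'P_i|\lesssim\|P_i\|\lesssim|P_i|$, whence $|T'u_{i+1}|\lesssim|u_{i+1}|$.
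\end{proof}

From now on $1/u_l$ means $u_l/(u_l^2+\tau^{C})$, with $C$ so large that the relative error on $\Sh$ is again $O(\tau^4)$, with first derivatives. Let $\chi^{(\mu)}$ be the $\chi_l$ for which $J_l=\{i(\mu)\}$, and put
\[ v_\mu=\prod_{\nu=\mu}^{\Xi-1}\chi^{(\nu)},\qquad \xi=\sum_{\mu=1}^{\Xi}\frac{\zeta^2}{\zeta^2+v_\mu^2},\qquad \phi_\mu=\frac{\zeta v_\mu}{\zeta^2+v_\mu^2},\qquad\Theta=\sum_\mu\phi_\mu^2 .\]
Each half-sheet $\pm\zeta>0$ has a state, given by $\sigma_{J_l}=\sign\chi_l$ and $\kappa_\mu=\sign(\zeta v_\mu)$. Every state occurs exactly once among the half-sheets where $u_1,\dots,u_N>0$.

On $\Sh$ we compute with $\bar u$ in place of $u$. Since $\zeta\partial_\zeta\xi=2\Theta$, we can use $(\omega,\tau,\xi)$ as coordinates on the half-sheets, and $\partial_\omega$ and $T$ now refer to these coordinates. If $\partial$ is either of them, then
\begin{equation}\label{lift}
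\partial\zeta=\zeta\sum_\nu\frac{\phi_\nu^2}{\Theta}\,\partial\log|v_\nu| .
\end{equation}
We set $\partial\zeta=0$ where $\zeta=0$. Fix a compact interval $J_0\subset(0,\Xi)$ such that $\R^d\times\Int J_0$ contains all supports. The field $\partial_\xi=\zeta\partial_\zeta/2\Theta$ will be used only where $\xi\in J_0$. There $|v_1|\lesssim|\zeta|\lesssim1$. As $\tau^\beta\lesssim|v_\mu/v_{\mu+1}|\lesssim1$, this gives
\begin{equation}\label{theta}
\Theta\gtrsim\tau^\beta\qquad\text{where }\xi\in J_0 .
\end{equation}
The three fields have coefficients $O(\tau^{-2})$ in the coordinates $(\omega,\log\tau,\zeta)$. So replacing $u$ by $\bar u$ causes errors $O(\tau^2)$, which affect none of the estimates below.

Let $\mathcal R$ be the algebra generated by $\R[X,1/\tau]$ and the inverses of the functions $u_l^2+\tau^C$ and $\zeta^2+v_\mu^2$, all of which are positive on a punctured neighborhood of $0$. Call $\psi\in\mathcal R$ {\em tame} if on $\Sh$
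\begin{equation}\label{tame}
|\psi|+|\partial_\omega\psi|+|\partial_\xi\psi|\lesssim1,\qquad |T\psi|\lesssim\min(\tau^\gamma,\Theta+\tau^\beta).
\end{equation}
Tame functions form an algebra, which contains $\xi$ and the even polynomials in $x/|X|$.

\begin{lemma}\label{signs}
Let $(y,\xi_0)\in\R^d\times(0,\Xi)$. Each sign visible at this point, and each of the signs of $t,u_1,\dots,u_N$, is, over some neighborhood of $(y,\xi_0)$, the sign of a tame function bounded away from zero there.
\end{lemma}
\begin{proof}
Consider monomials in $t$, $\tau^{\pm1}$, $u_i^{\pm1}$ $(i\leq N)$ and $\chi_l^{\pm b}$. By \eqref{exact} such a monomial has the form $\pm(t/|x|)^e\,r_N^{c}\prod s_i^{\nu_i/4}$, and every $\nu\in\Z^N$ whose reduction mod $2$ lies in $H^\perp$ occurs. If all $\nu_i\geq0$, the monomial is tame, by Lemma \ref{estimates} with $\epsilon=2^{-N}/4\geq\beta$. Since $H$ is free, the entries $\nu_i$ with $i\in I(y)$ can be prescribed arbitrarily.

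Apart from $\kappa_\mu$, each sign in the statement is that of a monomial whose $\nu_i$ are even for $i\in I(y)$. Multiply it by the square of a monomial so that these entries vanish, and then by powers of $s_i=W_i/u_i^2$, $i\notin I(y)$, so that the other entries are positive. The result is as required.

For $\kappa_\mu$ we take $\phi_\mu^3$. We have $|\partial_\xi\phi_\mu^3|\lesssim|\phi_\mu|^3/\Theta\leq1$. Formula \eqref{lift} gives
\[ |\partial\phi_\mu^3|\leq3\sum_\nu|\phi_\mu\phi_\nu|\,\bigl|\partial\log|v_\mu/v_\nu|\bigr| .\]
Now $|\phi_\mu\phi_\nu|$ is at most $|v_\mu/v_\nu|$, at most $|v_\nu/v_\mu|$, and at most $\Theta$. Hence $|\partial\phi_\mu^3|\lesssim\sum_is_i^\beta|\partial\log s_i|$ and $|T\phi_\mu^3|\lesssim\Theta$. By Lemma \ref{estimates}, $\phi_\mu^3$ is tame.

Finally, if $\zeta/v_\mu\to0$ along a sequence, then $\limsup\xi\leq\mu-1$. If $|\zeta/v_\mu|\to\infty$, then $\liminf\xi\geq\mu$, and even $\liminf\xi\geq\mu+1$ outside $U_{i(\mu)}$. So $\phi_\mu$ is bounded away from zero near the points where $\kappa_\mu$ is visible.
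\end{proof}

\begin{proof}[Proof of Proposition \ref{patch}]
Let $\Delta=(g_{\sigma,\kappa}-g^0)(y,\xi)$ on the parts of the half-sheets where $t,u_1,\dots,u_N>0$, and $\Delta=0$ elsewhere. Put $\widetilde G=(g^0(X)+t\Delta)/|X|$.

On a small sphere about $0$ these parts are disjoint boxes, ruled by segments of the meridians $\omega=\text{const}$, and on each box $\widetilde G$ is a positive multiple of $g_{\sigma,\kappa}$. The trivial members can be removed by homotopies. An isotopy along the meridians, which changes $g^0$ only by a positive factor, then shows that $\widetilde G$ is homotopic to $g$, possibly composed with the reflection $w\mapsto-w$. The reflection is harmless, as it can be applied to the polynomial. There is also $c_0>0$ such that for all unit $\lambda$, on $\Sh$,
\begin{equation}\label{uniform}
|\lambda\cdot\widetilde G|+\max|\lambda\cdot\partial_\omega\widetilde G|+|\lambda\cdot\partial_\xi\widetilde G|\geq c_0,
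\end{equation}
the last term being omitted where $\xi\notin J_0$.

Use a partition of unity on $\R^d\times(0,\Xi)$ and expand in products of signs. Admissibility and Lemma \ref{signs} give a finite sum $\Delta=\sum\Delta_\alpha(y,\xi)\sign\psi_\alpha$, where $\Delta_\alpha$ is smooth with compact support in $\R^d\times\Int J_0$, and $\psi_\alpha$ is tame and bounded away from zero over that support. First replace the function $\sign$ by a polynomial which is $C^1$-close to it on the values taken there by $\psi_\alpha$. Then approximate $\Delta_\alpha$ in $C^1(S^d\times[0,\Xi])$ by a polynomial which is even in $\omega$ and divisible by $\Xi-\xi$. We obtain a map $E_0$ with tame components such that, on $\Sh$, we have $|E_0|\lesssim(1+\zeta^2)^{-1}$, and $E_0-\Delta$ and its derivatives $\partial_\omega,\partial_\xi$ are as small as we please.

For integers $1\ll B\ll D$ define
\[ E=\frac{E_0}{(1+\tau\zeta^2)^{B}},\qquad G=\frac{g^0(X)+tE}{|X|},\qquad f=\tau^Dq\,\bigl(g^0(X)+tE\bigr).\]
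Here $q$ is $(1+\tau\zeta^2)^B$ times a product of factors $u_l^2+\tau^C$ and $\zeta^2+v_\mu^2$, chosen so that $q$ and $qE$ have entries in $\R[X,1/\tau]$. Then $f$ is a polynomial and a positive multiple of $G$. The logarithmic derivatives of $q$ are controlled by those of $\tau$, $u_l$ and $\zeta$. If \eqref{expanding} fails at some point, then there
\begin{equation}\label{critical}
\lambda\cdot dG=-(\lambda\cdot G)\,(d\log q+D'\,d\log\tau)
\end{equation}
for a unit $\lambda$ and some $D'\geq D$.

{\em Outside $\Sh$} we have $1+\tau\zeta^2\geq1/\tau$. So $E$ and $dE$ are $O(\tau^{B-C'})$, and $d\log q=O(\tau^{-C'})$, with $C'$ independent of $B$. With $T'$ as in Lemma \ref{tower}, $T'\log q$ is bounded, and $T'G$ is a bounded multiple of $G$ up to $O(\tau^{B-C'})$. Evaluating \eqref{critical} on $T'$ gives $\lambda\cdot G=O(\tau^{B-C'})$, as $D$ is large. Hence $\lambda\cdot dG=O(\tau^{B-2C'})$ along the sphere through the point. For $B>2C'$ this is impossible, because $g^0$ is an open book map on $S^n$.

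{\em On $\Sh$} the bound $|E_0|\lesssim(1+\zeta^2)^{-1}$ shows that $E$, like $E_0$, satisfies \eqref{tame} and is close to $\Delta$ with its derivatives $\partial_\omega,\partial_\xi$. So \eqref{uniform} holds for $G$, with $c_0/2$. By Lemma \ref{estimates} and \eqref{lift},
\[ |T\log q|\lesssim1,\qquad|\partial_\omega\log q|\lesssim\tau^{-\gamma},\qquad|\partial_\xi\log q|\lesssim1/\Theta .\]
Evaluating \eqref{critical} on $T$ gives $|\lambda\cdot G|\lesssim\min(\tau^\gamma,\Theta+\tau^\beta)/D$. Evaluate it next on $\partial_\omega$ and $\partial_\xi$, and use \eqref{theta}. All terms in \eqref{uniform} for $G$ are then $O(1/D)$, with constants independent of $D$. This is a contradiction for large $D$.

So \eqref{expanding} holds. The same estimates show that on every small sphere the segment from $G$ to $\widetilde G$ consists of open book maps.
\end{proof}

\subsection{Admissible families with one non-trivial member}\label{freezing}
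Let $Q\subset\R^d$ be a simple convex polytope with facets $Q_a$, $a\in\mathcal A$. Let $H\subset\{\pm1\}^{\mathcal A}$ be a subgroup which is free with respect to the facets: the negative entries of an element other than $1$ never correspond to facets with a common point. Let $g$ and $g^*$ be compactly supported open book maps on $\R^n$, with $g^*$ trivial, which agree outside a compact subset of $\Int Q\times\R$. For $\varepsilon\in\{\pm1\}^{\mathcal A}/H$ put $g_\varepsilon=g$ if $\varepsilon=1$, and $g_\varepsilon=g^*$ otherwise.

An {\em osculating family} consists of trivial maps $\Phi_{\varepsilon,p}$ on $\R^n$, depending smoothly on $p\in Q\times\R$ and supported in a fixed ball, such that:
\begin{enumerate}
\item $\Phi_{\varepsilon,p}$ and $g_\varepsilon$ have the same $1$-jet at $p$;
\item $\Phi_{\varepsilon,p}$ does not depend on $\varepsilon_a$ when $p$ is near $Q_a\times\R$.
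\end{enumerate}

\begin{proposition}\label{freeze}
If an osculating family exists, then $g$ is realized by a polynomial.
\end{proposition}
\begin{proof}
We construct a family to which Proposition \ref{patch} applies. Let all supports lie in the open ball of radius $R$. Differentiating $\Phi_{\varepsilon,p}(p)=g_\varepsilon(p)$ and using (1), we find
\begin{equation}\label{osc}
|\partial_p\Phi_{\varepsilon,p}(e)|\leq C|e-p|
\end{equation}
for $p\in Q\times[-R-2,R+2]$.

{\em The cover.} Take the cone over $Q_a$ from an interior point of $Q$, and let $U_a$ be a thin neighborhood of its part outside $\Int Q$. The complement of $\bigcup U_a$ is a compact set $Q_0\subset\Int Q$. For small $\delta$ cover $Q_0$ by finitely many balls $U_i$ of radius $\delta/2$ with centers $y_i\in Q_0$. We call these indices $i$ {\em fine}, and let $H$ act trivially on their signs. Let $i(1),i(2),\dots$ run cyclically through the fine indices. A state now consists of $\varepsilon$, the set $S_0$ of fine indices with negative sign, and $\kappa$. Put $z=(R+2)(2\xi/\Xi-1)$. The integer $\Xi$ will be chosen last.

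{\em Convex functions.} Let $h$ be a smooth convex function on $[0,\infty)$ which vanishes exactly on $[0,\delta]$, has bounded derivative, and satisfies $h''(r)\geq h'(r)/r$ for $r\leq2\delta$. Put $h_i(y)=h(|y-y_i|)$ and $h_S=\sum_{i\in S}h_i$. Call a set $S$ of fine indices {\em good} if $h_S$ has a zero. Choose $0<\eta<h(2\delta)$ smaller than $\min h_S$ for all $S$ which are not good. There is $\Lambda$ such that for good $S\neq\emptyset$
\begin{equation}\label{invisible}
h_S(y)\geq\eta\quad\Longrightarrow\quad|y+\Lambda\nabla h_S(y)|>R .
\end{equation}
Indeed, if $h_S(y_0)=0$, convexity gives $\nabla h_S(y)\cdot(y-y_0)\geq h_S(y)\geq c|y-y_0|$ on $\{h_S\geq\eta\}$, for some $c>0$.

{\em Pieces.} Fix a state. We call $(\mu-1,\mu)$ a {\em plateau} if $\kappa_\mu=1$. If $\kappa_\mu=-1$, its first and last thirds are {\em whiskers}, attached to the {\em nodes} $\mu-1$ and $\mu$, and the rest is a {\em neck}. The endpoints $0$ and $\Xi$ are not nodes, and the thirds next to them are counted as part of the neck. The components of the complement of the necks, multiplied by $\R^d$, are the {\em pieces}. On the necks we use the map $g^0$.

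Put $S=S_0$ on plateaus, and $S=S_0\cup\{i(\mu)\}$ on whiskers at the node $\mu$. The sign $\kappa$ changes at $\mu$ exactly when $i(\mu)\in S_0$, so $S$ is constant on each piece. It is empty only if $S_0=\emptyset$ and all $\kappa_\mu=1$. In that case there is a single piece, and on it we use the map $g_\varepsilon(y,z)$.

Consider now a piece with $S\neq\emptyset$. Its length in the $\xi$ direction is bounded independently of $\Xi$. For $i\in S$ let $z_i$ be the value of $z$ at the last node $\nu$ with $i(\nu)=i$ which does not come after the first node of the piece, or $-R-2$ if there is none. Then $|z-z_i|=O(1/\Xi)$ on the piece.

Fix a smooth nondecreasing surjection $Z_0:(-\frac13,\frac13)\to\R$ which vanishes near $0$ and has $Z_0'>0$ where $Z_0\neq0$. Let $Z=Z_0(\xi-\mu)$ on whiskers at $\mu$, and $Z=0$ on plateaus. Define $e=(e',e_n)$ by
\[ e_n=z+Z,\qquad e'=y+\Lambda\,\vartheta(e_n)\,\varrho(y)\,\nabla h_S(y).\]
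The cut-off function $\vartheta$ equals $1$ on $[-R,R]$ and vanishes outside $[-R-1,R+1]$. The cut-off function $\varrho$, the same for all $S$, has compact support and equals $1$ on a ball outside which $|e'|>R$. We take $d\varrho$ so small that $\partial e'/\partial y$ has positive definite symmetric part. Then $e$ embeds the piece in $\R^n$, and its image contains the ball $|e|\leq R$.

Let $\psi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\ell^2=\delta^2+|e'-y|^2$. Define $p=(p',p_n)$ as follows. On plateaus $p'=y$, and on whiskers at $\mu$
\[ p'=y_{i(\mu)}+\psi(Z^2/\ell^2)\,(y-y_{i(\mu)}).\]
On the whole piece
\[ p_n=\psi(\ell^2/2\delta^2)\,z+\bigl(1-\psi(\ell^2/2\delta^2)\bigr)\sum_{i\in S}\frac{h_i(y)}{h_S(y)}\,z_i .\]
On this piece we use the map
\[ \Phi_{\varepsilon,p}(e)\ \text{ where }h_S(y)<\eta,\qquad g^0(e)\ \text{ elsewhere.}\]
In the first case $|y-y_i|<2\delta$ for all $i\in S$, so $p'\in Q$. The map is smooth by \eqref{invisible}, and it equals $g^0$ outside a compact subset of the piece.

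{\em Admissibility.} Near $\overline{U_i}$, for $i$ fine, $h_i$ vanishes, so the formulas involve neither $\sigma_i$ nor $z_i$. They also agree with the case $S=\emptyset$: where $h_S=0$ and $Z=0$ they give $e=p=(y,z)$ and the value $g_\varepsilon(y,z)$. The number $z_i$ is determined by $\xi$, $\sigma_i$ and the sign $\kappa_\mu$ of the interval containing $\xi$, and no other entry of $\kappa$ intervenes. Near a node $\mu$ we have $Z=0$. There $\kappa_\mu$, $\kappa_{\mu+1}$ and $\sigma_{i(\mu)}$ enter only through terms containing $h_{i(\mu)}$, and these three signs are determined by the visible ones unless $y\in\overline{U_{i(\mu)}}$. Finally $|p'-y|\leq2\delta$, so by (2) the maps do not depend on $\varepsilon_a$ near $\overline{U_a}$.

{\em Triviality of the pieces with $S\neq\emptyset$.} Use $e$ as a coordinate. Our map equals $g^0(e)$ unless $S$ is good and $|e|\leq R$. In that case we claim that
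\begin{equation}\label{slow}
|e-p|\,|dp|\leq C\delta,
\end{equation}
with $C$ independent of $\delta$, once $\Xi$ is large.

We have $|e-p|\leq C(\ell+|Z|)$. By the choice of $h$, the eigenvalues of $\Lambda\operatorname{Hess}h_S$ are at least $|e'-y|/2\delta$. Hence $|dy|\leq C\delta/\ell$. Also $|d\ell|\leq2$ and $|dZ|\leq1$. So $|dp'|\leq C\delta/\ell$, and $dp'=0$ where $|Z|\geq2\ell$. This proves the claim for $p'$.

Next, $dp_n=\psi(\ell^2/2\delta^2)\,dz+o(1)$ as $\Xi\to\infty$, because all other terms contain a factor $z-z_i$. Here $|dz|\leq1$, and $dz=o(1)$ where $|Z|\geq\delta$. So $dp_n=o(1)$ except where $\ell\leq2\delta$ and $|Z|\leq\delta$, and \eqref{slow} follows.

All values of $p$ on the ball $|e|\leq R$ lie within $C\delta$ of one of them, $p_0$. By \eqref{osc} and \eqref{slow}, our map is $C\delta$-close to $\Phi_{\varepsilon,p_0}$ in the $C^1$ norm. For small $\delta$ it is thus an open book map, linearly homotopic to $\Phi_{\varepsilon,p_0}\circ e$. The latter is homotopic to $g^0\circ e$ and then, by decreasing $\Lambda$ to $0$, to $g^0$. These homotopies have compact support in the piece.

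The remaining pieces carry $g^*$, except for a single one, which carries $g$.
\end{proof}

\subsection{Annihilating the index}\label{killing}
Let $(Q,H)$ be as in section \ref{freezing}, and let $Q$ be given by affine inequalities $\ell_a\geq0$. Following \cite{DJ}, consider
\[ \mathcal Z=\{(y,v)\in\R^d\times\R^{\mathcal A}:\ v_a^2=\ell_a(y)\text{ for all }a\}.\]
It is a closed $d$-manifold, cut out transversally, on which $H$ acts freely. The quotient $Y=\mathcal Z/H$ is a union of copies of $Q$, indexed by $\varepsilon$ and glued along their facets. We say that $(Q,H)$ {\em kills} $\alpha\in\pi_n(\V)$ if the composition of $\alpha$ with the map $(Y\times\R)^+\to S^n$ collapsing the complement of a ball is null-homotopic. Here $+$ denotes the one-point compactification.

Let $\PP_r=(\Sigma^{-1}\R P^\infty)^{\wedge r}$. This is the Thom spectrum of $\sum_i(L_i-1)$ over $(\R P^\infty)^r$, where the $L_i$ are the tautological line bundles. Its bottom cell has dimension $0$.

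\begin{lemma}\label{stable}
If $\alpha\in\pi_n(\V)$ has zero mod $2$ Hurewicz image, then its image in $\pi_n(\V\wedge\PP_r)$ vanishes for large $r$.
\end{lemma}
\begin{proof}
We use the mod $2$ Adams spectral sequence. For $r\geq1$ the homotopy groups of $\V\wedge\PP_r$ are finite $2$-groups, and its cohomology is free over the exterior algebra on $Sq^1$. By Adams' vanishing theorem (\cite{Ad2}), the filtration of a non-zero element of $\pi_n$ is bounded independently of $r$. The image of $\alpha$ has positive filtration. So it suffices to show that, given $r$ and a bidegree $(s,t)$ with $s>0$, the inclusion $\V\wedge\PP_r\to\V\wedge\PP_r\wedge\PP_{r'}$ induces zero on $E_2^{s,t}$ for large $r'$.

In this bidegree the Steenrod algebra may be replaced by a large finite Hopf subalgebra $\mathcal B$. Operations of degree at most $r'$ act faithfully on the bottom class $x_1\cdots x_{r'}$ of $\PP_{r'}$ (\cite{SE}, I.3). So for large $r'$ this class generates a copy of $\mathcal B$, which is a direct summand because $\mathcal B$ is self-injective. Hence our map on cohomology factors through $H^*(\V\wedge\PP_r)\otimes\mathcal B$. This module is free over $\mathcal B$, so its higher Ext groups vanish.
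\end{proof}

\begin{lemma}\label{polytope}
If $m\geq2k+2$ and $\alpha$ has zero mod $2$ Hurewicz image, then some pair $(Q,H)$ kills $\alpha$.
\end{lemma}
\begin{proof}
Take $r$ from Lemma \ref{stable}. Let $Q$ be dual to a cyclic $d$-polytope with $r(2^d-1)$ vertices. Divide its facets into $r$ blocks of size $2^d-1$, and let $H\cong(\Z/2)^r$ be generated by the sign changes of entire blocks. This subgroup is free, since at most $d$ facets meet at a point.

As $d\geq2k$, any $k$ facets have a common point. Now $\mathcal Z$ is homeomorphic to the union of those faces of the cube $[-1,1]^{\mathcal A}$ whose free coordinates correspond to facets with a common point. It contains the $k$-skeleton of the cube, so it is $(k-1)$-connected. Therefore the $k$-skeleton of $BH=(\R P^\infty)^r$ lifts to $Y$.

The equations of $\mathcal Z$ show that $TY-d=(2^d-1)\sum(L_i-1)$ in $KO(Y)$. Since $2^d(L_i-1)=0$ on a $d$-dimensional complex, we get $d-TY=\sum(L_i-1)$. Thus the $k$-skeleton $\PP_r^{(k)}$ maps to the Thom spectrum $Y^{d-TY}$, preserving the bottom cell.

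The space $\V$ is $(j-1)$-connected and $j+k=n+1$, so $\pi_n(\V\wedge\PP_r^{(k)})=\pi_n(\V\wedge\PP_r)$. Hence $\alpha$ vanishes in $\pi_n(\V\wedge Y^{d-TY})$. By Atiyah duality (\cite{At}) this means that $(Y\times\R)^+\to S^n\to\V$ is stably null-homotopic. It is null-homotopic by Freudenthal's theorem, because $n\leq2j-2$.
\end{proof}

\subsection{Construction of osculating families}

\begin{proposition}\label{osculating}
Let $g$ be an open book map on $S^n$ with non-empty link $K$. If some pair $(Q,H)$ kills $\iota(g)$, then $g$ is realized by a polynomial.
\end{proposition}
\begin{proof}
{\em The map $g^*$.} We may assume that $g=g^0$ near a round ball $\Omega$ whose interior contains the hemisphere $t\leq0$. The fiber $F$ is connected, since $S^n-K$ is connected and the fibration has a section. Join $\partial\Omega$ to each component of $K$ by disjoint arcs in $F$. Choose similar arcs, with the same initial segments, in the corresponding fiber of $g^0$.

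After multiplication by positive functions, $g$ and $g^0$ are submersions along these arcs and map them onto the same radial segments. So the identity of $\Omega$ extends to an embedding $\phi$ of a regular neighborhood $\Omega'$ of the union of $\Omega$ and the arcs, such that $g$ is a positive multiple of $g^0\circ\phi$. The ball $\Omega'$ shrinks into any neighborhood of $\Omega$, so $\phi$ extends to a diffeomorphism isotopic to the identity relative to $\Omega$. We get a trivial map $g^*$ which equals $g$ outside a ball $B_0\subset\R^n$, and no component of $K$ lies inside $B_0$.

{\em The position of $Q$.} Replace $Q$ by a large generic affine image. Then $\Int Q\times\R$ contains $B_0$ and the supports, and the zero set of $g^0$ is transverse to all faces of $Q\times\R$. By an isotopy outside $B_0$, applied to both $g$ and $g^*$, push a thin finger from each component of $K$ across each wall $Q_a\times\R$.

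The manifold $M=Y\times\R$ is made of chambers $Q\times\R$, and the maps $g_\varepsilon$ fit together on it. Their zero set is a submanifold $K'\subset M$ of dimension $j-1\geq3$. It meets each chamber with $\varepsilon\neq1$ in a connected set. In every chamber, each of its components meets all the walls. Hence $K'$ is connected and $\pi_1(K')\to\pi_1(M)$ is onto.

{\em Linear data.} For $(\varepsilon,p)\in M$ put $\bar p=(p,1)\in\R^m$. Let $L(\varepsilon,p)\in\V$ be the linear map whose restriction to $\{t=1\}$ is the $1$-jet of $g_\varepsilon$ at $p$. The same construction with $g^*$ on all chambers gives a map homotopic, with compact support, to the constant $g^0$. The two maps differ on a ball, by the class $\pm\iota(g)$. By hypothesis, $L$ is therefore homotopic to the constant $g^0$, with compact support. Lifting the homotopy, we get $\Gamma_s:M\to GL_m(\R)$, $0\leq s\leq1$, equal to $1$ outside a compact set, with
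\[ \Gamma_0=1,\qquad g^0\circ\Gamma_1=L .\]

Let $u_s=\Gamma_s\bar p/|\Gamma_s\bar p|:M\to S^n$. We claim that $\Gamma$ can be chosen so that all $u_s$ avoid the pole $\infty=(0,0,-1)$, a point of $S^{j-1}=S^n\cap\ker g^0$.

The map $u_0$ avoids $\infty$, while $u_1$ is transverse to $S^{j-1}$ with preimage $K'$. In general position, $\mathcal C=u^{-1}(\infty)$ is a compact framed $1$-manifold in $M\times(0,1]$ with boundary in $K'\times\{1\}$. Since $(M,K')$ is $1$-connected, $\mathcal C$ is homotopic relative to its boundary to an embedded $\mathcal C'\subset K'\times[1,2)$. Transport the framing along the homotopy. Since $V_{n,k}$ is simply connected, we can deform it into the normal framing of $K'$ in $M$ plus a framing of $\mathcal C'$ in $K'\times[1,2]$. Then $\mathcal C\cup\mathcal C'$ is framed null-bordant in $M\times(0,2)$.

By the Pontryagin--Thom construction, $\mathcal C'$ is the preimage of $\infty$ under a compactly supported homotopy of $u_1:K'\to S^{j-1}$. Lift this homotopy to the group $SO(j)$ of rotations of $\ker g^0$, and extend the lift from $K'$ to $M$. Multiplying $\Gamma_1$ by it on the left prolongs $\Gamma_s$ to $1\leq s\leq2$, with $g^0\circ\Gamma_s=L$ throughout. The preimage of $\infty$ is now framed null-bordant. So $u$ can be pushed off $\infty$ by a compactly supported homotopy, relative to $s=0$ and $s=2$. Lifting this homotopy to $GL_m(\R)$ and rescaling $s$ proves the claim.

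By a small change we can make $\Gamma_s(\varepsilon,p)$ smooth in $(s,p)$ and independent of $\varepsilon_a$ near $Q_a\times\R$. Since $L$ has these properties, we can keep $g^0\circ\Gamma_1=L$.

{\em The family.} Let $\jmath:S^n-\{\infty\}\to\R^n$ be a diffeomorphism which multiplies $(x',w)$ by a positive function and agrees with our chart over a very large ball. The germs at $p$ of
\[ p_1\longmapsto\jmath\bigl(\Gamma_s(\varepsilon,p)\,\bar p_1/|\Gamma_s(\varepsilon,p)\,\bar p_1|\bigr)\]
form a path of germs of diffeomorphisms. It starts at the identity, except for distant $p$, where it is constant. Cutting off its velocity field gives a compactly supported isotopy of $\R^n$ from the identity to some $\phi_{\varepsilon,p}$. Near $p$, the map $g^0\circ\phi_{\varepsilon,p}$ is a positive multiple of the $1$-jet of $g_\varepsilon$. Divide it by a positive function which equals that factor near $p$ and equals $1$ farther away. With fixed choices of cut-offs this produces an osculating family, and Proposition \ref{freeze} applies.
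\end{proof}

\subsection{End of the proofs}\label{end}

\begin{proof}[Proof of Theorem \ref{precise}]
If $\iota(g)=0$, any simple polytope with $H=1$ kills it. If $m\geq2k+2$ and $\chi(F)$ is odd, Lemmas \ref{parity} and \ref{polytope} give a pair which kills it. Apply Proposition \ref{osculating}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{small}]
For $m\geq2k+2$ we have $j\geq4$, and we use Theorem \ref{precise} and Lemma \ref{parity}.

Let $m\leq2k-1$. The fiber of any pair is then contractible (\cite{Funar}, Lemma 2.2). Conversely, let $F^j$ be any compact contractible manifold. If $j\leq3$, it is a disk, and $\partial F$ is the link of $|X|^2g^0(X)$.

If $j\geq4$, we use the open book of Church and Lamotke (\cite{CL}). After rounding corners $F\times D^k$ is diffeomorphic to $D^m$, by the $h$-cobordism theorem. Lift the Euler field of $D^k$ to a field pointing outwards along the boundary. In the collar defined by its flow, the projection to $D^k$ takes the form $|X|\,g(X/|X|)$ for an open book map $g$ with link $\partial F$. The projection is a submersion on the whole ball, so $\iota(g)=0$, and $g$ is realized by Theorem \ref{precise}. This proves the corollary.

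Finally $m-1\geq2\dim\partial F+2$, so all embeddings of $\partial F$ in $S^{m-1}$ are isotopic, by Whitney's theorem. Hence every pair with fiber $F$ is algebraic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Isolated critical points of analytic maps are cone-like, so $\varphi_c\leq\varphi_{\mathcal C^\omega}$. Conversely, let $f:M\to N$ have finitely many critical points, all cone-like. We may assume that the critical values are distinct.

By King's results (\cite{King}; see \cite{Funar}, Lemmas 2.1 and 2.3), each critical point has an adapted neighborhood diffeomorphic to $D^m$, and its link is non-empty. Lifting the Euler field as above, we can write $f=|X|\,g(X/|X|)$ near $\partial D^m$, with $g$ an open book map. By Lemma \ref{parity} and Theorem \ref{precise}, a polynomial $P$ realizes $g$. So there is a smooth map $\tilde f$ on $D^m$ which equals $P$ near $0$, equals $f$ near $\partial D^m$, and restricts to an open book map on each concentric sphere.

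Replace $f$ on $D^m$ by $e^{\psi(|X|)}\tilde f$. Here $\psi$ is nondecreasing, constant near $0$ and zero near $1$, and $\psi'$ is very large on the shell where $\tilde f$ interpolates between $P$ and $f$. The new map has no critical point except $0$. On the shell this holds because $\lambda\cdot\tilde f$ is bounded away from zero wherever its tangential derivative vanishes. Elsewhere it follows from \eqref{expanding}, which is also satisfied by $|X|\,g(X/|X|)$.

After composing with diffeomorphisms of $M$ and $N$, the new map $f$ is analytic near its critical points. There the \L ojasiewicz inequality gives $|\lambda\cdot df|\geq c|X|^r$ for unit $\lambda$. By the Grauert--Morrey embedding theorem and polynomial approximation, $f$ has analytic approximations in the $C^{r+2}$ topology with the same $(r+1)$-jets at these points. A close enough approximation has no other critical point.
\end{proof}

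\section{Comments}

Two cases of the realization problem are not covered by Theorem \ref{main}. The first is $m\in\{2k,2k+1\}$, which includes the classical dimensions $(4,2)$. There the polytopes of Lemma \ref{polytope} do not exist, although Theorem \ref{precise} still applies to open books of index zero when $m-k\geq4$. The second is that of even $\chi(F)$, which requires $k\leq\rho(m)$. The index then has non-zero mod $2$ Hurewicz image, and no pair $(Q,H)$ kills it. This is a limitation of the method and not an obstruction, as the complex quadratic singularity shows.

In small codimension we have realized every link, but not every fibration of its complement. This is why Corollary \ref{global} is stated only in high codimension. Our arguments say nothing about the other equality in Funar's problem, $\varphi=\varphi_c$.

\begin{problem}
Is every open book map on $S^{m-1}$ with non-empty link realized by a polynomial? Does the answer for a given $g$ depend only on the class of $\iota(g)$ in $\pi_{m-1}(V_{m,k})\otimes\Z/2$?
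\end{problem}

\begin{thebibliography}{99}

\bibitem{Ad1} J. F. Adams, {\em Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{Ad2} J. F. Adams, {\em A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. 62 (1966), 365--377.

\bibitem{AK} S. Akbulut and H. King, {\em All knots are algebraic}, Comment. Math. Helv. 56 (1981), 339--351.

\bibitem{AHSS} R. Ara\'ujo dos Santos, M. A. B. Hohlenwerger, O. Saeki and T. O. Souza, {\em New examples of Neuwirth--Stallings pairs and non-trivial real Milnor fibrations}, Ann. Inst. Fourier 66 (2016), 83--104.

\bibitem{At} M. F. Atiyah, {\em Thom complexes}, Proc. London Math. Soc. 11 (1961), 291--310.

\bibitem{BS} R. Benedetti and M. Shiota, {\em On real algebraic links in $S^3$}, Boll. Unione Mat. Ital. (8) 1-B (1998), 585--609.

\bibitem{Bode} B. Bode, {\em Closures of T-homogeneous braids are real algebraic}, Algebr. Geom. Topol. 25 (2025), 1075--1115.

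\bibitem{CL} P. T. Church and K. Lamotke, {\em Non-trivial polynomial isolated singularities}, Indag. Math. 37 (1975), 149--154.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, {\em Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{Funar} L. Funar, {\em Maps with finitely many critical points into high dimensional manifolds}, arXiv:1906.00718.

\bibitem{King} H. C. King, {\em Topological type of isolated critical points}, Ann. of Math. 107 (1978), 385--397.

\bibitem{Loo} E. Looijenga, {\em A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.

\bibitem{Milnor} J. Milnor, {\em Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{NR} W. D. Neumann and L. Rudolph, {\em The enhanced Milnor number in higher dimensions}, Differential topology (Siegen, 1987), Lecture Notes in Math. 1350, Springer, 1988, 109--121.

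\bibitem{Per} B. Perron, {\em Le n\oe ud ``huit'' est alg\'ebrique r\'eel}, Invent. Math. 65 (1982), 441--451.

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, {\em Cohomology operations}, Ann. of Math. Studies 50, Princeton Univ. Press, 1962.

\bibitem{Viro} O. Viro, {\em Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
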